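# Stable solitons with arbitrarily many humps in anharmonic lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the polaron model of an anharmonic chain has supersonic solitary waves with *arbitrarily many humps* that are local or global energy minimizers, for every anharmonicity $0<g\le4$. They are *nonlinearly stable for all time* in the near-sonic adiabatic dynamics, which we derive rigorously from the discrete lattice. Earlier evidence for stable multihump solitons in this model [Phys. Lett. A **282**, 157 (2001)] was numerical. Our analysis identifies two binding mechanisms, which exchange roles at $g=3$.

---

A solitary wave with several components can have several intensity maxima. Such *multihump solitons* are usually unstable, but stable ones occur in nonlinear optics [2]. Ostrovskaya, Mingaleev, Kivshar, Gaididei and Christiansen [1] found them numerically for a quantum particle moving supersonically along an anharmonic chain. Their three- and four-hump states survived simulations at $g=7$ and $g=3.005$, where $g$ measures the anharmonicity. Other simulations have shown paired lattice solitons [4] and polarons with up to four peaks [5].

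Simulations cannot exclude a slow instability or reach an arbitrary number of humps. The rigorous energy methods for coupled long and short waves, from Albert and Bhattarai [7] to Hornick and Pelinovsky [8], concern the opposite sign of the coupling, for which the energy is definite. For the supersonic polaron it is *indefinite*. This leaves the question: *can a supersonic polaron with many humps be truly stable?*

In this Letter we show that it can, in the near-sonic adiabatic limit, for every $0<g\le4$. Eliminating the particle turns the indefinite energy into one that can be minimized, and its minimizers have as many humps as we wish. To our knowledge, this is the first proof of stability for multihump solitons of this model.

***Model.*** The wave function $\psi$ and the strain $w$ obey
$$
i\psi_t+\psi_{xx}+2w\psi=0,\qquad m w_{tt}=(w+\mu w_{xx}+\alpha w^2-|\psi|^2)_{xx}. \tag{1}
$$
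For a supersonic velocity $v$, put $c_0=mv^2-1>0$ and $z=\sqrt{c_0/4\mu}\,(x-vt)$. The substitution $\psi=(c_0/4\sqrt\mu)e^{ivx/2-i\Omega t}\phi(z)$, $w=(c_0/4\mu)u(z)$ gives
$$
\phi''-\lambda\phi+2u\phi=0,\qquad u''-4u+gu^2-\phi^2=0, \tag{2}
$$
with $\lambda=\mu(v^2-4\Omega)/c_0$ and $g=\alpha/\mu$. (Ref. [1] prints $g=\alpha\mu$.)

System (1) is ill-posed. As in [1], we regard it, with $\mu=1/12$, as the continuum form of the lattice
$$
\begin{aligned}
i\,\partial_t\Psi_n&=(A_W\Psi)_n:=-\Delta_2\Psi_n-(W_n+W_{n-1})\Psi_n,\\
m\,\partial_t^2W_n&=\Delta_2(W_n+\alpha W_n^2-\rho_n),
\end{aligned}\tag{3}
$$
where $\Delta_2$ is the second difference and $\rho_n=(|\Psi_n|^2+|\Psi_{n+1}|^2)/2$.

Near the sound velocity the strain evolves slowly, and in a heavy chain the particle follows its instantaneous ground state. We prove below (Theorem 3) that the lattice is then governed, in scaled variables $(x,\theta)$, by
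$$
u_\theta+(u_{xx}+gu^2-\nu\chi_u^2)_x=0. \tag{4}
$$
Here $\chi_u>0$ is the normalized ground state of $-\partial_x^2-2u$, with eigenvalue $-\Lambda(u)<0$. The constant $\nu>0$ is the scaled norm of the wave function. Equation (4) is a KdV equation with a self-consistent source, integrable for $g=6$ [9]. Its travelling waves of positive speed are, after rescaling, exactly the solitons of (2) with $\phi>0$. It conserves
$$
Q=\int u^2,\qquad E=H+\nu\Lambda,\qquad H=\int(u'^2-2\gamma u^3),\qquad \gamma=g/3 .
$$

A *hump* is a strict local maximum. We call a set of solitons *stable* if it is compact in $H^1$ modulo translations and has the following property. For every $\delta>0$, all solutions of (4) that start sufficiently close to the set in $H^1$ exist and stay within $\delta$ of it for all time. We label solitons by the power ratio $r=\int\phi^2/\int u^2$ and write $I=u^2+\phi^2$.

**Theorem 1.** *Let $3\le g\le4$ and $N\ge2$. For every $r>g-2$ sufficiently close to $g-2$, there is a nonempty stable set of solitons of (2) with $u,\phi>0$ and $\lambda>4$. In each of them, $u$, $\phi$ and $I$ have exactly $N$ humps. As $r\downarrow g-2$, we have $\lambda\to4$, the humps separate, and each tends to*
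$$
u=3\,\mathrm{sech}^2z,\qquad \phi=\sqrt{g-2}\;u. \tag{5}
$$

**Theorem 2.** *Let $0<g<3$. The energy $E$ has a global minimizer at fixed $Q$ if and only if $r=\nu/Q<g/3$. The minimizers form a stable set of solitons of (2) with $\phi>0$. As $\tau=g/3-r\downarrow0$, we have $\lambda\to12/g$, and in every minimizer each of $u,\phi,I$ has at least $a/\tau$ humps, where $a=a(g)>0$.*

The exact single-hump solution (5) is known [6].

***Variational analysis.*** Below, $\|\cdot\|$ is the $H^1$ norm, and $a,C$ denote positive constants that may depend on $g$ and $N$. We use
$$
\Lambda(u)=\sup_{\int\chi^2=1}\int(2u\chi^2-\chi'^2)\ge0. \tag{6}
$$
This functional is Lipschitz in the uniform norm and weakly lower semicontinuous in $H^1$. Where it is positive, the ground state is simple and isolated, so $\Lambda$ and $\chi_u$ are smooth in $u$ and $\delta\Lambda/\delta u=2\chi_u^2$. When several wells move infinitely far apart, $\Lambda$ tends to the largest of their individual values.

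The scaling $u\mapsto\ell^2u(\ell x)$ multiplies $H,Q,\Lambda$ by $\ell^5,\ell^3,\ell^2$. Hence
$$
G_r(u)=\frac{H+rQ\Lambda}{Q^{5/3}}
$$
is scale invariant. Minimizing it is equivalent to minimizing $E$ at $Q=\nu/r$. A critical point $U$, scaled so that $\Lambda(U)=1$, satisfies
$$
\Phi''-\Phi+2U\Phi=0,\qquad U''-cU+gU^2-\Phi^2=0, \tag{7}
$$
with
$$
\Phi=\sqrt{rQ}\,\chi_U,\qquad c=r-\tfrac53G_rQ^{2/3}. \tag{8}
$$
If $c>0$, then $(u,\phi)=(4/c)(U,\Phi)(2z/\sqrt c)$ solves (2) with $\lambda=4/c$.

In each regime we choose a class $\mathcal N\subset\{\Lambda=1\}$ and prove the following.

**(C)** *Every minimizing sequence for $G_r$ in $\mathcal N$ has a subsequence that converges in $H^1$, after translations, to a point of the relative interior of $\mathcal N$.*

Stability is deduced from (C) afterwards.

***Resonant regime.*** Let $3\le g\le4$. At $c=1$ the two components of (7) decay at the same rate, and (5) becomes $(S,\kappa S)$ with
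$$
S=\tfrac34\,\mathrm{sech}^2\tfrac x2,\qquad S''-S+2S^2=0,\qquad \kappa^2=r_0:=g-2 .
$$
We have $\int S=3$, $\int S^2=\frac32$ and $\int S^3=\frac9{10}$.

The mechanism is as follows. Strain tails attract and wave-function tails repel. At $c=1$ repulsion wins, which keeps the humps from merging. For $c$ slightly below $1$ the strain decays more slowly, so attraction wins at large distances and keeps the humps from escaping. Resonant decay rates are a known source of multipulses [11]. Excluding escape through an exponentially small attraction is also the strategy of Frank, Gontier and Lewin [10].

For centres $x_1<\dots<x_N$, put
$$
S_j=S(\cdot-x_j),\qquad M=\sum_jS_j,\qquad \omega=\sum_{j<N}e^{-(x_{j+1}-x_j)} .
$$
Let $d(u)$ be the infimum of $\|u-M\|+\omega$ over all choices of centres. As $d(u)\to0$,
$$
\Lambda\to1,\qquad Q\to Q_0=\tfrac32N,\qquad G_{r_0}\to G_*=\tfrac35(g-3)Q_0^{-2/3}.
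$$
Moreover, $d$ still tends to zero after $u$ is rescaled to $\Lambda=1$.

**Lemma 1.** *For small $d_0>0$, we have $G_{r_0}\ge G_*$ on $\mathcal N=\{\Lambda=1,\ d\le d_0\}$. Along a sequence in $\mathcal N$, $G_{r_0}\to G_*$ implies $d\to0$.*

*Proof.* Write $u=M+\eta$. By the implicit function theorem, we may choose the centres so that $\int S_jS_j'\eta=0$ for all $j$ and $\|\eta\|+\omega\le Cd(u)$. Taylor expansion in $Q$ gives
$$
J_0:=Q^{5/3}(G_{r_0}-G_*)=H+Q+(g-3)\Big[\tfrac35N-\frac{2(Q-Q_0)^2}{9N}+O(|Q-Q_0|^3)\Big].
$$
Here $Q-Q_0=2\sum_j\int S_j\eta+O(\omega^{3/4}+\|\eta\|^2)$. Since $\Lambda(u)=1$, Eq. (6) shows that for every $\varphi\in H^1$,
$$
H+Q\ \ge\ \|u\|^2-2\gamma\int u^3-\|\varphi\|^2+2\int u\varphi^2. \tag{9}
$$
We take $\varphi=\kappa M+\xi$, where $\xi$ depends linearly on $\eta$ and is chosen below, and expand.

The term of order zero is $-(g-3)(\|M\|^2-\frac43\int M^3)$. The equation for $S$ gives
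$$
\|M\|^2-\tfrac43\int M^3\ \le\ \tfrac35N-4\sum_{i<j}\int S_i^2S_j\ \le\ \tfrac35N-a\omega .
$$
The linear term is $2\int Z(\eta-\kappa\xi)$, where
$$
Z=-M''+M-2M^2=-4\sum_{i<j}S_iS_j .
$$
It is $O(\omega^{3/4}\|\eta\|)$. By the Cauchy–Schwarz inequality in $j$, the quadratic part of $J_0$ is at least
$$
B_N(\eta)=\|\eta\|^2-2g\!\int\! M\eta^2-\|\xi\|^2+2\!\int\! M\xi^2+4\kappa\!\int\! M\eta\xi-\tfrac89(g-3)\sum_j\Big(\!\int\! S_j\eta\Big)^2 .
$$

Consider one hump first. The problem $-f''+f=eSf$ is Legendre's equation in the variable $\tanh(x/2)$. Its eigenvalues are $e_n=(n+2)(n+3)/3$, $n\ge0$. Its eigenfunctions $f_n$, normalized by $\int Sf_n^2=1$, form an orthogonal basis of $H^1$. In particular,
$$
f_0\propto S,\qquad f_1\propto S',\qquad f_2\propto S\,(7\tanh^2\tfrac x2-1).
$$
The numbers $b_n=\int Sf_n$ vanish for odd $n$, while $b_0^2=\frac52$ and $b_2^2=\frac3{10}$. Bessel's inequality for the constant function in $L^2(S\,dx)$ gives $\sum b_n^2\le3$. Hence $\sum_{n\ge4}b_n^2\le\frac15$.

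Write $\eta=\sum a_nf_n$, so that $a_1=0$, and choose $\xi=8a_0f_0+\frac37\kappa a_2f_2$. Then
$$
B_1=\sum_{n\ne1}h_na_n^2-\tfrac89(g-3)\Big(\sum b_na_n\Big)^2,
$$
where
$$
h_0=2-2g+32\kappa\ge26,\qquad h_2=\tfrac8{21}(13-3g)\ge\tfrac8{21},\qquad h_n=e_n-2g\ge\tfrac15e_n\quad(n\ge3).
$$
Since $h_n\ge6$ for $n\ge4$,
$$
\sum_{n\ne1}\frac{b_n^2}{h_n}\le\frac5{52}+\frac{63}{80}+\frac1{30}<1 .
$$
Therefore $B_1\ge\frac19\sum h_na_n^2\ge a\|\eta\|^2$.

For $N$ humps, let $\xi$ be the sum of these expressions, each formed at one centre. Take any sequence with $\|\eta\|=1$ and $\omega\to0$, and let $\eta^j$ be its weak limits at the centres, along a subsequence. Then $\sum\|\eta^j\|^2\le1$. Since $B_1-\|\cdot\|^2$ is weakly continuous,
$$
B_N\to1-\sum\|\eta^j\|^2+\sum B_1(\eta^j)\ge\min(1,a).
$$
Thus $B_N$ is uniformly coercive for small $\omega$. Collecting terms and absorbing the errors, we obtain
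$$
J_0\ge a\|\eta\|^2+a(g-3)\omega-C\omega^{3/2}. \tag{10}
$$
This proves the lemma for $g>3$.

For $g=3$, $J_0$ is the form of the nonnegative operator $-\partial^2+1-2u$ evaluated on $u$. So $J_0\ge0$, and $J_0\to0$ forces $u''-u+2u^2\to0$ in $H^{-1}$. Every nonzero weak limit of translates is then a translate of $S$. Two centres at a bounded distance would produce a limit with two humps, so $\omega\to0$. Now (10) gives $\eta\to0$. ∎

**Lemma 2.** *Let $(U,\Phi)$ be a localized solution of (7) with $\Phi\ge0$ and $\int\Phi^2\le C$. Suppose that $1-\sigma\le c\le1$ and $\|U-M\|+\omega\le\sigma$, where $M$ has $N'\le N$ centres. For small $\sigma$, both $U$ and $\Phi$ are positive, and $U$, $\Phi$, $U^2+\Phi^2$ have exactly $N'$ humps. In the two outer tails, $U$ is monotone and $U\ge ae^{-\sqrt c\,|x-x_j|}$, where $x_j$ is the nearest centre.*

*Proof.* The first equation bounds $\Phi$ in $H^2$. As $\sigma\to0$, $U(\cdot+x_j)\to S$ locally uniformly, and the second equation gives $\Phi^2(\cdot+x_j)\to\kappa^2S^2$ in distributions. Hence $(U,\Phi)(\cdot+x_j)\to(S,\kappa S)$ in $C^2_{\rm loc}$. In particular $\Phi\not\equiv0$, so $\Phi>0$.

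Fix $R_0$ by $S(R_0)=s_0=1/100$. Each of the three functions has exactly one hump in each interval $|x-x_j|\le R_0$.

On a complementary interval, let $y,y'$ be the distances to its ends; for an outer tail, omit $y'$. There $|U|\le3s_0$, so $\Phi''\ge\frac9{16}\Phi$. The maximum principle gives $\Phi^2\le8s_0^2(e^{-3y/2}+e^{-3y'/2})$. The function
$$
V=\tfrac14s_0(e^{-\sqrt c\,y}+e^{-\sqrt c\,y'})+8s_0^2(e^{-3y/2}+e^{-3y'/2})
$$
satisfies $V''-cV\ge\Phi^2\ge U''-cU$, and $V<U$ at the finite ends. Hence $U\ge V>0$. Equation (7) now shows that $U$, $\Phi$ and $U^2+\Phi^2$ are strictly convex on the interval. ∎

We now prove (C) for $r$ slightly above $r_0$. Put $G=\inf_{\mathcal N}G_r$, and let $u_n$ be a minimizing sequence with $Q(u_n)\to\bar Q$. On $\mathcal N$ we have $G_r=G_{r_0}+(r-r_0)Q^{-2/3}$. Lemma 1, together with trial functions for which $d\to0$, gives
$$
G_*+(r-r_0)\bar Q^{-2/3}\le G\le G_*+(r-r_0)Q_0^{-2/3}.
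$$
It follows that $\bar Q\ge Q_0$. Since $G_*\ge0$,
$$
c:=r-\tfrac53G\bar Q^{2/3}\le1-\tfrac23(r-r_0)<1. \tag{11}
$$
Lemma 1 also gives $\limsup d(u_n)\le\sigma$ and $1-c\le\sigma$, where $\sigma\to0$ as $r\downarrow r_0$. By scale invariance,
$$
J:=H+rQ\Lambda-GQ^{5/3}\ge0\qquad\text{on }\{d\le d_1\}, \tag{12}
$$
with $d_1>0$ independent of $r$. We take $r$ so close to $r_0$ that $\sigma\ll d_1$.

By Ekeland's variational principle, we may change $u_n$ by $o(1)$ in $H^1$ so that $G_r'(u_n)\to0$. Along a subsequence, the centres form $k$ clusters. Distances stay bounded within a cluster and diverge between clusters. The weak limit $(U_i,\Phi_i)$ at the $i$th cluster solves (7) with the common speed (11). Lemma 2 applies to it, and $\Lambda(U_i)=1$ because $\Phi_i>0$.

Let $u_n^0$ be the sum of the $U_i$, each placed at its cluster, and put $v_n=u_n-u_n^0$. Then $\|v_n\|\le C\sigma$ and $\Lambda(u_n^0)\to1$. The Brezis–Lieb splitting and the mean value theorem give
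$$
J(u_n)-J(u_n^0)=H(v_n)+\tilde c_nQ(v_n)+o(1)\ge\tfrac12\|v_n\|^2+o(1),
$$
because $\tilde c_n$ is close to $1$ and $v_n$ is small. Since $J(u_n)\to0$ and $J(u_n^0)\ge0$, we get $v_n\to0$ and
$$
\sum Q(U_i)=\bar Q,\qquad \sum H(U_i)+r\bar Q-G\bar Q^{5/3}=0. \tag{13}
$$

It remains to exclude $k\ge2$. In this step constants may depend on $r$. Cut off the facing tails of neighbouring $U_i$ where they equal a small number $\zeta>0$. Join the remaining pieces into a continuous function $u^\zeta$, which lies in $\{d\le d_1\}$. Let $\mathcal T$ be the integral of $U_i'^2+U_i^2$ over all removed tails. Then $\zeta^2\le\mathcal T\to0$ as $\zeta\to0$. By (11) and (13),
$$
J(u^\zeta)\le-\tfrac12\mathcal T+O(\mathcal T^2)+C\max\{\Lambda(u^\zeta)-1,0\}. \tag{14}
$$

Suppose $\Lambda(u^\zeta)>1$, and let $\chi$ be the ground state of $u^\zeta$. Let $L$ be the least distance from a junction to a centre. The tail bound in Lemma 2 gives $e^{-\sqrt c\,L}\le C\zeta$. Fix $\beta$ with $\sqrt c<\beta<1$. By the maximum principle, $\chi$, the $\Phi_i$ and their derivatives decay at rate $\beta$ away from the centres, uniformly in $\zeta$. On the $i$th piece, Green's identity gives
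$$
(\Lambda(u^\zeta)-1)\int_{\rm piece}\chi\Phi_i=\big[\chi'\Phi_i-\chi\Phi_i'\big]_{\rm ends}=O(e^{-2\beta L}).
$$
The normalized function $\chi$ is concentrated near the centres, so for some $i$ the integral is bounded below independently of $\zeta$. Thus $\Lambda(u^\zeta)-1=O(\zeta^{2\beta/\sqrt c})=o(\zeta^2)$.

Hence (14) is negative for small $\zeta$, contradicting (12). Therefore $k=1$, and (C) holds. The minimizers satisfy $d\le\sigma$ and (11), so Lemma 2 gives all the statements on their shape in Theorem 1.

***Plateau regime.*** Let $0<g<3$, so that $\gamma<1$, and put $\tau=\gamma-r$. We use the identity
$$
H+rQ\Lambda=R-\tau Q\Lambda,\qquad R=(1-\gamma)\int u'^2+\gamma\int(u'^2+\Lambda u^2-2u^3). \tag{15}
$$
By (6), $R>0$ for $u\ne0$. If $\tau\le0$, the energy is positive, while spreading $u$ at fixed $Q$ makes it tend to zero. So there is no minimizer.

Let $\tau>0$. Take a trapezoid of height $\frac12$, with ramps of unit length and $Q=2/\tau$. It has $\Lambda\le1$ and $H+\gamma Q=\frac12+\frac\gamma{24}<1$. Therefore
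$$
G:=\inf G_r\le-(\tau/2)^{5/3}<0. \tag{16}
$$

We prove (C) with $\mathcal N=\{\Lambda=1\}$. Rescale a minimizing sequence so that $Q(u_n)=1$. The Gagliardo–Nirenberg inequality shows that $G$ is finite and that $u_n$ is bounded in $H^1$. Also $2\gamma\|u_n\|_\infty\ge-G_r(u_n)$. After translations, a subsequence therefore converges weakly to some $u\ne0$.

Put $v_n=u_n-u$ and $q=Q(u)\in(0,1]$. We claim that
$$
\Lambda(u_n)\ge\max\{\Lambda(u),\Lambda(v_n)\}-o(1).
$$
The first bound is lower semicontinuity. For the second, we may assume that $\Lambda(v_n)\to\Lambda_\infty>0$. Any weak limit of $\chi_{v_n}$ solves $\chi''=\Lambda_\infty\chi$ in $H^1$ and so vanishes. Thus $\int u\chi_{v_n}^2\to0$, and $\chi_{v_n}$ is a suitable test function in (6).

Splitting $H$ and $Q$, we obtain
$$
G\ge H(u)+rq\Lambda(u)+\limsup\big[H(v_n)+r(1-q)\Lambda(v_n)\big]\ge G\big[q^{5/3}+(1-q)^{5/3}\big].
$$
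Since $G<0$, this forces $q=1$. The first inequality then gives $\int v_n'^2\to0$. Finally, $\Lambda(u)>0$ by (15), so we may rescale back. This proves (C).

Let $U$ be any minimizer with $\Lambda(U)=1$. Equations (8), (15) and (16) give
$$
R<\tau Q<6,\qquad r<c<r+\tfrac53\tau. \tag{17}
$$
So the wave is supersonic, and $\lambda=4/c\to12/g$ as $\tau\to0$.

To count its humps, put $P=\Phi'/\Phi$. Then $P'+P^2=1-2U$, and integration by parts gives
$$
R=\int\mathcal R\,dx,\qquad \mathcal R=(1-\gamma)U'^2+\gamma(U'-PU)^2\ge0 .
$$
Also $U\le C_0$, with $C_0$ independent of $\tau$. Indeed, $\int U'^2$ is bounded by (17). A large value of $U$ would therefore persist over a unit interval and contradict $\Lambda=1$.

**Lemma 3.** *There are $L,\delta_0>0$ such that the following holds for small $\tau$. If $U(x_0)\ge\frac14$ and $\int_{|x-x_0|<L}\mathcal R\le\delta_0$, then $U(x_0)>\frac38$, and each of $U,\Phi,U^2+\Phi^2$ has a hump in $|x-x_0|<L$.*

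*Proof.* Otherwise there are counterexamples with $x_0=0$, $\tau\to0$, $L\to\infty$ and $\delta_0\to0$. Along a subsequence, $U$ tends locally uniformly to a constant $U_\infty\ge\frac14$, and $P\to0$ in $L^2_{\rm loc}$. The equation for $P$ gives $U_\infty=\frac12$. The ratio $\Phi/\Phi(0)$ tends locally to $1$, and (7) then gives $\Phi\to\sqrt\gamma/2$. By (7) again, the convergence holds in $C^2_{\rm loc}$.

Subtract the equilibrium $(\frac12,\sqrt{g/4-c/2})$ of (7) from $(U,\Phi)$. Divide the difference by the norm of its Cauchy data at $0$, which is nonzero because $U$ is localized. A subsequence converges in $C^2_{\rm loc}$ to a nonzero solution of
$$
X''=-2\gamma X+\sqrt\gamma\,Y,\qquad Y''=-\sqrt\gamma\,X .
$$
Its exponents satisfy
$$
k^4+2\gamma k^2+\gamma=0,\qquad k^2=-\gamma\pm i\sqrt{\gamma(1-\gamma)}. \tag{18}
$$
For $0<\gamma<1$, all four have nonzero real and imaginary parts, so the equilibrium is a *saddle-focus*.

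In each mode, the variations of $U$, $\Phi$ and $U^2+\Phi^2$ are proportional to $k^2$, $-\sqrt\gamma$ and $k^2-\gamma$, none of which vanishes. Each limiting variation therefore has the form $\mathrm{Re}(p_+e^{kx}+p_-e^{-kx})$ with $(p_+,p_-)\ne0$. Such a function has nondegenerate maxima. These persist along the sequence, which is a contradiction. ∎

Since $\Lambda=1$, we have $\max U>\frac12$, so $U$ takes the value $\frac14$. Lemma 3 at such a point shows that $R>\delta_0$. Hence $Q>\delta_0/\tau$ by (17). Next, $\gamma\int U^2(1-2U)\le R<6$ implies
$$
Q\le\frac6\gamma+\frac Q2+2C_0^3\,\big|\{U\ge\tfrac14\}\big| .
$$
For small $\tau$, the set $\{U\ge\frac14\}$ thus has measure at least $a/\tau$. After reducing $a$, it contains the centres of at least $a/\tau$ disjoint intervals of length $2L$. At most $6/\delta_0$ of these intervals violate the hypothesis of Lemma 3. Every other one contains a hump, which proves the count in Theorem 2.

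The humps counted here are small ripples near the plateau $u=6/g$, $\phi^2=12/g$, unlike the fully separated humps of Theorem 1. Ripples of this kind are familiar from homoclinic snaking near a saddle-focus [12]. Here they occur in the *ground state*.

***Dynamical stability.*** Let $\mathcal K$ be the set of minimizers in $\mathcal N$, in either regime, rescaled to $Q=\nu/r$. By (C), it is compact modulo translations.

Kenig, Ponce and Vega [14] proved by contraction that the KdV equation is locally well-posed in $H^1$, with persistence of higher regularity. Their estimates admit a forcing in $L^1_\theta H^1$. The map $u\mapsto(\chi_u^2)_x$ is bounded and uniformly Lipschitz from a neighbourhood of $\mathcal K$ into $H^1$. After a cutoff outside that neighbourhood, it can be included in the same contraction.

Thus a solution of (4) exists as long as it stays near $\mathcal K$, and it remains smooth if it starts smooth. Conservation of $Q$ and $E$ follows by differentiation for smooth data and by continuous dependence in general.

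We now use the argument of Cazenave and Lions [13]. Suppose that solutions $u_n$ start ever closer to $\mathcal K$ but first reach a small fixed distance $\delta$ from it at times $\theta_n$. By conservation,
$$
Q(u_n(\theta_n))\to\nu/r,\qquad G_r(u_n(\theta_n))\to\inf_{\mathcal N}G_r .
$$
For small $\delta$, the rescalings of $u_n(\theta_n)$ to $\Lambda=1$ lie in $\mathcal N$, and they form a minimizing sequence. By (C) and the convergence of $Q$, a subsequence of $u_n(\theta_n)$ approaches $\mathcal K$. This contradiction completes the proofs of Theorems 1 and 2.

By compactness, a function uniformly close to $\mathcal K$ has at least the guaranteed number of local maxima. So the humps of a perturbed soliton never disappear.

It remains to connect (4) with the lattice. Put $s=t/\sqrt m$, let a dot denote $d/ds$, and write (3) as
$$
\dot W_n=V_n-V_{n-1},\qquad \dot V_n=F_{n+1}-F_n,\qquad i\dot\Psi=\sqrt m\,A_W\Psi, \tag{19}
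$$
where $F=W+\alpha W^2-\rho$ and $\alpha=g/12$. Given a solution $u$ of (4), set $\phi=\sqrt\nu\,\chi_u$, $y_n=\varepsilon(n-s)$ and $\theta=\varepsilon^3s/24$. Define
$$
\begin{aligned}
W^a_n&=\varepsilon^2u(y_n,\theta),\\
V^a_n&=\big[-\varepsilon^2u+\tfrac1{24}\varepsilon^4(\phi^2-gu^2)\big](y_n+\tfrac\varepsilon2,\theta),\\
\Psi^a_n&=\tfrac1{\sqrt{12}}\,\varepsilon^2\phi(y_n-\tfrac\varepsilon2,\theta).
\end{aligned}
$$

**Theorem 3.** *Let $u$ solve (4) on $[0,T]$, with $\Lambda(u)>0$ and with initial data in every $H^k$. For small $\varepsilon$ and $m\ge\varepsilon^{-14}$, the solution of (19) with initial data $(W^a,V^a,\Psi^a)$ satisfies*
$$
\sup_n\Big(|W_n-W^a_n|+\big||\Psi_n|-\Psi^a_n\big|\Big)\le C\varepsilon^{5/2}\qquad(0\le\theta\le T),
$$
*where $C$ depends only on $g$, $\nu$, $u$ and $T$.*

*Proof.* We adapt the energy estimate of Schneider and Wayne [15]. Use the norm $|f|_\varepsilon^2=\varepsilon\sum|f_n|^2$, for which $\|f\|_\infty\le\varepsilon^{-1/2}|f|_\varepsilon$. Let $\nabla$ denote the forward difference, and let $\rho^a$ be the density formed from $\Psi^a$.

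Insert $(W^a,V^a,\rho^a)$ in the first two equations of (19) and use (4). By Taylor's formula, the two sides of these equations equal, respectively,
$$
-\varepsilon^3u_x-\tfrac{\varepsilon^5}{24}(u_{xx}+gu^2-\phi^2)_x
\qquad\text{and}\qquad
\varepsilon^3u_x+\tfrac{\varepsilon^5}{24}(u_{xx}+2gu^2-2\phi^2)_x ,
$$
up to $O(\varepsilon^7)$ in $|\cdot|_\varepsilon$. Put $X=W-W^a$ and $Y=V-V^a$. We work on the maximal time interval on which $|X|_\varepsilon+|Y|_\varepsilon\le\varepsilon^{11/4}$. There $\|X\|_\infty=o(\varepsilon^2)$.

By piecewise linear interpolation, the two lowest min–max levels of $\varepsilon^{-2}A_W$ converge to those of $-\partial^2-2u$, uniformly in time. So $A_W$ has a simple ground state with a gap $\Gamma\ge a\varepsilon^2$. Take this ground state $\Psi^W$ positive, with the same norm as $\Psi$.

The sequence $\Psi^a$ satisfies the eigenvalue equation of $\varepsilon^{-2}A_W$, with eigenvalue $-\Lambda(u)$, up to an error $O(\varepsilon^4+|X|_\varepsilon)$. The gap and the eigenvalue equation then give
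$$
|\Psi^W-\Psi^a|_\varepsilon+\varepsilon^{-1}|\nabla(\Psi^W-\Psi^a)|_\varepsilon\le C(\varepsilon^4+|X|_\varepsilon). \tag{20}
$$

We use the adiabatic theorem in the form of Ref. [16]. For a bounded self-adjoint $C^2$ family $A(s)$ with a simple ground state and gap at least $\Gamma$, the amplitude of transitions out of the ground state is at most
$$
Cm^{-1/2}\Big[\frac{\sup\|\dot A\|}{\Gamma^2}+\int\Big(\frac{\|\ddot A\|}{\Gamma^2}+\frac{\|\dot A\|^2}{\Gamma^3}\Big)ds\Big],
$$
where the norms are operator norms. By (19), $\|\dot A_W\|+\|\ddot A_W\|\le C\varepsilon^2$. For $s\le24T\varepsilon^{-3}$, the bound is therefore $Cm^{-1/2}\varepsilon^{-5}\le C\varepsilon^2$. Together with (20) at $s=0$, this gives
$$
|\Psi-e^{i\vartheta}\Psi^W|_\varepsilon\le C\varepsilon^4 \tag{21}
$$
for some phase $\vartheta(s)$. From (20) and (21),
$$
|\nabla(\rho-\rho^a)|_\varepsilon\le C(\varepsilon^6+\varepsilon^3|X|_\varepsilon).
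$$

The error energy
$$
\mathcal E=\varepsilon\sum\big(Y^2+X^2+2\alpha W^aX^2+\tfrac23\alpha X^3\big)
$$
is equivalent to $|X|_\varepsilon^2+|Y|_\varepsilon^2$. When it is differentiated, the terms that couple $Y$ to $X+2\alpha W^aX+\alpha X^2$ cancel on summation by parts. What remains involves the residuals, $\nabla(\rho-\rho^a)$, and $\dot W^a=O(\varepsilon^3)$. Hence
$$
\dot{\mathcal E}\le C(\varepsilon^3\mathcal E+\varepsilon^6\mathcal E^{1/2}).
$$
Gronwall's inequality gives $\mathcal E^{1/2}\le C\varepsilon^3$. This improves the working assumption, which therefore holds up to $\theta=T$. The uniform bound follows from (20) and (21). ∎

Combining the theorems gives a stability statement for the lattice itself. For every $\delta>0$ there is a neighbourhood of $\mathcal K$, *independent of $T$*, with the following property. Take any smooth data in it and any $T$, and let $\varepsilon$ be small enough and $m\ge\varepsilon^{-14}$. Then the scaled strain $\varepsilon^{-2}W_n$ stays uniformly within $\delta$ of a multihump soliton of $\mathcal K$ for all $t\le24T\sqrt m\,\varepsilon^{-3}$.

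Several questions remain. The all-time result concerns Eq. (4) and sets of minimizers. We do not claim all-time stability on the lattice at fixed $m$ and $\varepsilon$, and the exponent $14$ is not optimized. Our constructions do not cover $g>4$. They also do not decide the stability of the particular branches computed in [1], which emerge with a small wave function at a different value of $\lambda$.

In conclusion, for every $0<g\le4$ the supersonic polaron model has exact solitons with arbitrarily many humps, and these are nonlinearly stable in its near-sonic adiabatic limit. For $3\le g\le4$, a resonance of the two decay rates binds any prescribed number of humps. For $g<3$, the ground state itself acquires an unbounded number of them as the power ratio approaches $g/3$.
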